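\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\HK}{\mathrm{HK}}
\DeclareMathOperator{\Hom}{Hom}
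\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}
\title[Perfectoid multiplicities over close local fields]{Perfectoid Hilbert--Kunz multiplicity and signature over close local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the perfectoid Hilbert--Kunz multiplicity of Cohen--Macaulay domains and the perfectoid signature of Gorenstein domains are $\fm$-adically continuous, and that over close local fields they converge to the Hilbert--Kunz multiplicity and the $F$-signature. The error term has optimal order and does not depend on $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Kunz \cite{Kun69}, a Noetherian local ring $(R,\fm)$ of characteristic $p$ is regular exactly when its Frobenius map is flat. Two real numbers measure the failure of flatness: the Hilbert--Kunz multiplicity $e_{\HK}(R)=\lim_q \ell(R/\fm^{[q]})/q^{\dim R}$ of \cite{Mon83}, and the $F$-signature $s(R)$ of \cite{HL02, Tuc12}. For complete local domains of mixed characteristic, Cai, Lee, Ma, Schwede and Tucker \cite{CLMST} constructed analogues $e_{\perfd}(R)$ and $s_{\perfd}(R)$, called the perfectoid Hilbert--Kunz multiplicity and the perfectoid signature. Dai and Yang \cite{DY26} recently showed that these do not depend on the parameters used to define them. The new invariants are not defined as limits of lengths of Artinian quotients of $R$, and to our knowledge it has been open whether a deep Artinian quotient determines them even approximately. The aim of this article is to answer this question, also for two rings of different characteristics. Three earlier results frame the problem.\\[4pt]
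(a) Two local fields are $m$-close if their rings of integers agree modulo the $m$-th powers of their maximal ideals. Following Krasner, Deligne \cite{Del84} showed that close fields have the same extensions of bounded ramification. In this sense highly ramified $p$-adic fields converge to a field of characteristic $p$.\\[4pt]
(b) In characteristic $p$, Polstra and Smirnov \cite{PS20} studied reduced quotients of a complete Cohen--Macaulay ring by a regular sequence. They proved that the Hilbert--Kunz multiplicity is continuous under $\fm$-adic perturbation of the sequence, and that in the Gorenstein case so is the $F$-signature. This is the earlier work closest to ours.\\[4pt]
(c) In mixed characteristic, statements of this kind are known for thresholds. The perfectoid pure threshold is $\fm$-adically continuous (Section 7 of \cite{CFMSSTW}), and the plus-pure threshold of a hypersurface tends to an $F$-pure threshold when the base is ramified more and more \cite{BJPRSS}.\\[-4pt]

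The proof of (b) rests on Tucker's uniform estimate for the difference between $e_{\HK}(R)$ and $\ell(R/\fm^{[q]})/q^{\dim R}$. The second number can be read off from $R/\fm^m$ once $m$ is large compared with $q$. This method needs the Frobenius, and it gives no useful bound when $p>m$. There is a further difficulty in letting the ramification grow. The perfectoid invariants are defined through a Noether normalization over an unramified regular ring, and the rank and discriminant of this normalization are unbounded. We will instead compare the perfectoid algebras of the two rings directly. The results are as follows.

In Section \ref{sec:close} we fix a perfect residue field $k$ and consider finite, generically \'etale covers $R$ of $A=V[[x_2,\dots,x_d]]$, where $V$ is a complete discrete valuation ring of either characteristic. The complexity of $R$ is measured by its rank $r$ and by the order of vanishing $\delta$ of a discriminant. Write $\be(R)$ and $\bs(R)$ for the perfectoid invariants in characteristic $0$ and for the classical ones in characteristic $p$. In Section \ref{sec:SR} we attach to $R$ a perfect ring $S_R$ from which $\be(R)$ can be recovered. It is an algebra over a ring that does not depend on $V$.

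In Section \ref{sec:disc} we remove a thin neighborhood of the discriminant from $S_R$ and bound the length that is lost. The idea of working away from the discriminant and then extending across it is due to Andr\'e \cite{And18}, and our extension lemma is a version in several variables of Bhatt's quantitative Riemann extension theorem \cite{Bha18}. In Section \ref{sec:main} we use Newton's method, as in Krasner's lemma, to show that close covers have isomorphic perfect rings away from the discriminant. This gives our main result, Theorem \ref{main}. In its simplest form it says that if two covers $R$ and $R'$ of complexity at most $(r,\delta)$ are $m$-close, then
\[
|\be(R)-\be(R')|\le \frac{32\,d(d+2)(2\delta+1)\,r}{m}.
\]
For Gorenstein covers the same bound holds for $\bs$, with $r^2$ in place of $r$. The rings may have equal or different characteristics, and the constant depends neither on $p$ nor on the ramification. The order $1/m$ cannot be improved.

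Section \ref{sec:app} contains the applications. We prove the mixed characteristic analogue of (b). We show that if $R$ is a domain over a $p$-adic discrete valuation ring $(V,\pi)$ with reduced special fiber, then
\[
e_{\perfd}(R\otimes_VV')\longrightarrow e_{\HK}(R/\pi R)
\]
along totally ramified extensions $V'$ of growing degree for which $R\otimes_VV'$ is a domain, and likewise for the signature if $R$ is Gorenstein. We show that the Hilbert--Kunz multiplicity and $F$-signature of every complete intersection domain are limits of values attained in mixed characteristic. Finally, the independence of $p$ reduces the existence of $\lim_{p\to\infty}e_{\HK}$ for reduced hypersurfaces over $\Q$ to the case of isolated singularities.

Two limitations should be stated. We treat the signature only for Gorenstein rings; some hypothesis is needed, since strong $F$-regularity is not stable under $\fm$-adic perturbation in general \cite{DS24}. Also, when the characteristics differ, we require both rings to be covers over close discrete valuation rings. We make no claim about an abstract isomorphism between Artinian quotients of rings of different characteristics.

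\section{Close local fields and the perfectoid invariants}\label{sec:close}
Let $k$ be a perfect field of characteristic $p>0$ and let $W=W(k)$. The letter $q$ always denotes a power of $p$. Let $V$ be a complete discrete valuation ring with residue field $k$ and a chosen uniformizer $\pi$. Let $(V',\pi')$ be a second such ring. Objects attached to $V'$ carry a prime.

\begin{definition}
The rings $V$ and $V'$ are \emph{$m$-close} if there is an isomorphism $V/\pi^m\cong V'/\pi'^m$ that induces the identity on $k$ and sends $\pi$ to $\pi'$.
\end{definition}

\begin{example}
If $\pi^m$ divides $p$ in $V$, then $V$ and $k[[t]]$ are $m$-close.
\end{example}

Write $p=\sum_{i\ge1}[a_i]\pi^i$ in $V$, with $a_i\in k$, and put $\xi=p-\sum_{i\ge1}[a_i]T^i$. Then $V=W[[T]]/(\xi)$, and $\xi=p$ if $V$ has characteristic $p$. If $V$ and $V'$ are $m$-close, then $a_i=a_i'$ for $i<m$, so that
\begin{equation}\label{xi}
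\xi\equiv\xi' \pmod{T^m}.
\end{equation}

\subsection{Notation}\label{notation}
Fix $d\ge1$. Let $A=V[[x_2,\dots,x_d]]$, put $x_1=\pi$, and let $\fn=(x_1,\dots,x_d)$. We write $\ord$ for the $\fn$-adic order on $A$.

Let $R$ be a local $A$-algebra with residue field $k$ which is finite and torsion-free over $A$. For $\theta\in R$, the characteristic polynomial $f_\theta$ of $\theta$ on $R\otimes_A\Frac A$ lies in $A[Y]$. Let $\disc(\theta)\in A$ be its discriminant and set
\[
\delta(R)=\min_{\theta\in R}\ \ord\disc(\theta).
\]
This number is finite if and only if $R$ is generically \'etale over $A$. If $g=\disc(\theta)\ne0$, then, since $A$ is normal,
\begin{equation}\label{discfacts}
A[\theta]=A[Y]/(f_\theta),\qquad g\in f_\theta'(\theta)A[\theta],\qquad gR\subset A[\theta].
\end{equation}

\begin{definition}
We call $R$ a \emph{cover} of $A$ if $\delta(R)<\infty$ and if, in case $V$ has characteristic $0$, the ring $R$ is a domain. Algebras $R$ over $A$ and $R'$ over $A'$ are \emph{$m$-close} if $V$ and $V'$ are $m$-close and we are given an isomorphism $R/\fn^mR\cong R'/\fn'^mR'$ that induces the identity on $k$ and sends each $x_i$ to $x_i'$.
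\end{definition}

Such an isomorphism is automatically linear over $A/\fn^m=A'/\fn'^m$.

\begin{lemma}\label{free}
Suppose that $R$ and $R'$ are free over $A$ and $A'$, and that they are $m$-close with $m>\delta(R)$. Then they have the same rank, and $\delta(R')=\delta(R)$.
\end{lemma}
\begin{proof}
The rank, and the polynomials $f_\theta$ modulo $\fn^m$, are determined by the free $A/\fn^m$-algebra $R/\fn^mR$.
\end{proof}

\subsection{Normalized length}\label{length}
Let $\cO$ be a valuation ring with a non-discrete real valuation $v$, and let $P_\cO=\cO[X_2^{1/p^\infty},\dots,X_d^{1/p^\infty}]$. Call a $P_\cO$-module \emph{torsion} if each of its elements is killed by a nonzero element of $\cO$ and by powers of all the $X_i$. By Faltings \cite{Fal02} and Gabber--Ramero (Section 14.5 of \cite{GR}), there is a function $\lambda_\cO$ from torsion modules to $[0,\infty]$ with the following properties.
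\begin{enumerate}
\item[(L1)] It is additive in short exact sequences.
\item[(L2)] Its value on a directed union of submodules is the supremum of its values on them.
\item[(L3)] $\lambda_\cO\big(P_\cO/(t,X_2^{1/q},\dots,X_d^{1/q})\big)=v(t)\,q^{1-d}$ for $0\ne t\in\cO$.
\end{enumerate}
These properties determine $\lambda_\cO$. Indeed, a finitely presented torsion module is defined over some $\cO[X^{1/q}]$, and so has a finite filtration whose factors are as in (L3). A finitely generated torsion module is the quotient of a finitely presented one by a directed union of finitely generated submodules. From this uniqueness we obtain the first three statements below, and the fourth is immediate from (L1)--(L3).
\begin{enumerate}[(i)]
\item If $\cO\subset\cO_1$ is an isometric extension, then $\lambda_{\cO_1}(M\otimes_\cO\cO_1)=\lambda_\cO(M)$.
\item Twisting by an isometric automorphism of $\cO$ does not change $\lambda_\cO$.
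\item If $\cO$ is perfect of characteristic $p$, then pullback by Frobenius multiplies $\lambda_\cO$ by $p^d$.
\item A torsion module killed by the maximal ideal of $\cO$ has length $0$.
\end{enumerate}

\subsection{The invariants}\label{invariants}
Let $R$ be a complete local domain of mixed characteristic with residue field $k$ and system of parameters $p,x_2,\dots,x_d$. Let $A_0=W[[x_2,\dots,x_d]]$ and let $A_{0,\infty}$ be the $p$-adic completion of $A_0[p^{1/p^\infty},x_2^{1/p^\infty},\dots,x_d^{1/p^\infty}]$. A finite algebra over a perfectoid ring has a universal map to a perfectoid ring, its \emph{perfectoidization} (Theorem 10.11 and Corollary 8.14 of \cite{BS22}). Put $R_{\perfd}=(R\otimes_{A_0}A_{0,\infty})_{\perfd}$, and let $\lambda_\infty=\lambda_\cO$ for $\cO=W[p^{1/p^\infty}]$ with $v(p)=1$. For an ideal $J$ of finite colength, the definitions of \cite{CLMST} are
\[
e_{\perfd}(J)=\lambda_\infty(R_{\perfd}/JR_{\perfd}),\qquad s_{\perfd}(R)=\lambda_\infty(R_{\perfd}/I_\infty).
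\]
Here $I_\infty$ consists of those $z$ for which the map $R\to R_{\perfd}$, $1\mapsto z$, is not pure. We need one result of \cite{CLMST}: \emph{if $J$ is generated by a system of parameters, then $e_{\perfd}(J)$ is the Hilbert--Samuel multiplicity of $J$.} The invariants are independent of $x_2,\dots,x_d$ by \cite{DY26}. We use this only to omit the parameters from our statements.

For a cover $R$, let $\be(J)$ and $\bs(R)$ denote $e_{\perfd}(J)$ and $s_{\perfd}(R)$ in characteristic $0$, and $e_{\HK}(J)$ and $s(R)$ in characteristic $p$. Put $\be(R)=\be(\fm)$. If $R$ has rank $r$, then in both cases
\begin{equation}\label{param}
\be\big((x_1^j,\dots,x_d^j)R\big)=rj^d\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{gor}
If $R$ is a Gorenstein cover of rank $r$, then $\bs(R)=r-\be(\fn R:\fm)$.
\end{lemma}
\begin{proof}
In characteristic $p$ this is in \cite{HL02}. The argument in characteristic $0$ is the usual one (cf.\ \cite{CLMST}), and we recall it. Let $J_j=(x_1^j,\dots,x_d^j)R$, and let $u\in R$ generate the socle of $R/J_1$. The injective hull of $k$ is $\varinjlim R/J_j$. The map $1\mapsto z$ is pure if and only if $zu\in R_{\perfd}/J_1R_{\perfd}$ has nonzero image in $\varinjlim R_{\perfd}/J_jR_{\perfd}$.

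The module $R_{\perfd}/J_jR_{\perfd}$ has a filtration with $j^d$ factors, each a quotient of $R_{\perfd}/J_1R_{\perfd}$. The bottom factor is the image of the transition map. By \eqref{param}, the kernel of the transition map therefore has length $0$. By (L2), $\bs(R)$ is the length of $u\cdot(R_{\perfd}/J_1R_{\perfd})$, which is $\be(J_1)-\be(J_1+uR)$.
\end{proof}

\section{The perfect ring $S_R$}\label{sec:SR}
\subsection{Untilts}\label{untilts}
Let $F$ be the completed algebraic closure of $k((T))$, with $v(T)=1$. Put $P=P_{\cO_F}$ and $X_1=T$, and write $(X)$ for the ideal $(X_1,\dots,X_d)$. Let $\cP$ be the category of perfect, $(X)$-adically complete $P$-algebras. The completion of a perfect $P$-algebra lies in $\cP$; in particular so does the completion $\widehat P$ of $P$.

For $S\in\cP$, map $W[[T,x_2,\dots,x_d]]$ to $W(S)$ by $T\mapsto[T]$ and $x_i\mapsto[X_i]$. Then
\[
S^\xi=W(S)/(\xi)
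\]
is an $A$-algebra. We also write $\fn$ for the ideal $([X_1],\dots,[X_d])$ of $W(S)$ and of its quotients. Note that $S^\xi/\fn=S/(X)$.

The ring $W(\cO_F)/(\xi)$ is the valuation ring $\cO_C$ of the completed algebraic closure $C$ of $\Frac V$, with $v(\pi)=1$ \cite{Sch12}. The ring $A_\infty=\widehat P^{\,\xi}$ is the $\fn$-adic completion of $\cO_C[x_2^{1/p^\infty},\dots,x_d^{1/p^\infty}]$. We use the following standard facts, for which see Section 2.1 of \cite{CS24}.
\begin{enumerate}[(1)]
\item The functor $S\mapsto S^\xi$ is an equivalence from $\cP$ to the category of $\fn$-adically complete perfectoid $A_\infty$-algebras.
\item Completions of perfectoid rings along finitely generated ideals containing $p$ are perfectoid. So are completed tensor products of perfectoid rings over a perfectoid ring.
\item A perfectoid ring is reduced. Its quotient by the $p$-power torsion is perfectoid, and is closed under $p$-th roots inside the ring obtained by inverting $p$.
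\end{enumerate}

Let $R$ be a cover, and let $B_R$ be the $\fn$-adic completion of $(R\otimes_AA_\infty)_{\perfd}$. By (1) and (2), $B_R=S_R^\xi$ for an object $S_R$ of $\cP$, and
\begin{equation}\label{univ}
\Hom_\cP(S_R,S)=\Hom_{A\text{-alg}}(R,S^\xi)\qquad(S\in\cP).
\end{equation}

For a $W(P)$-module $M$ killed by a power of $(p,[X_1],\dots,[X_d])$, define
\[
\lambda(M)=\sum_{i\ge0}\lambda_{\cO_F}(p^iM/p^{i+1}M).
\]
Any two finite filtrations have equivalent refinements. Hence $\lambda$ can be computed from any finite filtration whose factors are killed by $p$, and it is additive. If $\xi M=0$, then the $\pi$-adic filtration and the equality $\cO_C/\pi=\cO_F/T$ show that $\lambda(M)=\lambda_{\cO_C}(M)$. The function $\lambda$ itself does not depend on $V$.

\subsection{Comparison with the invariants of Section \ref{invariants}}
\begin{proposition}\label{compare}
Let $R$ be a cover and $J\subset R$ an ideal of finite colength. Then $\be(J)=\lambda(B_R/JB_R)$.
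\end{proposition}
\begin{proof}
\textbf{Case 1}: $V$ has characteristic $p$. By \eqref{univ}, $B_R$ is the completion of $R_{\perf}\otimes_{V_{\perf}}\cO_F$. By (i) of Section \ref{length}, we must show that $R_{\perf}/JR_{\perf}$ has length $e_{\HK}(J)$ for $\lambda_{V_{\perf}}$. For domains this is proved in \cite{CLMST}, and the argument works in general. Let $g=\disc(\theta)\ne0$. As $R$ is generically \'etale, $R_q=R^{1/q}\otimes_{A^{1/q}}A_{\perf}$ is a subring of $R_{\perf}$, and it contains $g^{1/q}R_{\perf}$. So the kernel of
\[
R_q/JR_q\longrightarrow R_{\perf}/JR_{\perf}
\]
is killed by $g^{1/q}$. The source has length $q^{-d}\ell(R/J^{[q]})$. The length of the image differs from this by at most $q^{-d}\ell(R/(J^{[q]},g))=O(1/q)$. The images increase and exhaust the target, so we conclude by (L2).

\textbf{Case 2}: $V$ has characteristic $0$. Let $\nu=[V:W]=v(p)$. A choice of $p$-power roots of $p$ in $\cO_C$ gives a map $A_{0,\infty}\to A_\infty$. Let $B_1$ be the $(p,x_2,\dots,x_d)$-adic completion of $R_{\perfd}\otimes_{A_{0,\infty}}A_\infty$. It is the universal complete perfectoid $A_\infty$-algebra that receives an $A_0$-algebra map from $R$. We have
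\[
B_1/JB_1=(R_{\perfd}/JR_{\perfd})\otimes_{W[p^{1/p^\infty}]}\cO_C.
\]
Taking the two normalizations of $v$ into account, (i) gives
\begin{equation}\label{B1}
\lambda(B_1/JB_1)=\nu\cdot e_{\perfd}(J).
\end{equation}

The inclusion $V\subset R$ makes $B_1$ an algebra over $Z=(V\otimes_W\cO_C)_{\perfd}$. The $\nu$ embeddings $\sigma:V\to\cO_C$ over $W$ give a map $Z\to\prod_\sigma\cO_C$. Since $V\otimes_W\cO_C$ is \'etale over $\cO_C$ away from $p$, perfectoidization does not change it there (Theorem 10.9 of \cite{BS22}). So our map is an isomorphism after inverting $p$. Its kernel is killed by all the roots of $p$, because $Z$ is reduced. Its image contains $p^c\prod_\sigma\cO_C$ for some $c$, and hence contains $p^{c/q}\prod_\sigma\cO_C$ for all $q$ by (3). Thus the kernel and cokernel are killed by the maximal ideal of $\cO_C$. Put $B_\sigma=B_1\widehat\otimes_{Z,\sigma}\cO_C$. By (iv),
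\[
\lambda(B_1/JB_1)=\sum_\sigma\lambda(B_\sigma/JB_\sigma).
\]
The ring $B_\sigma$ is universal for $A_0$-algebra maps from $R$ that restrict to $\sigma$ on $V$. Extend $\sigma$ to an isometric automorphism of $C$, and let it act on $A_\infty$ fixing the roots of $x_2,\dots,x_d$. Then $B_\sigma$ is the twist of $B_R$ by this automorphism. By (ii), each of the $\nu$ terms equals $\lambda(B_R/JB_R)$. Now compare with \eqref{B1}.
\end{proof}

If $R$ has rank $r$, then Proposition \ref{compare} and \eqref{param} give $\lambda(S_R/(X))=r$. Since $S_R$ is perfect, (iii) of Section \ref{length} yields
\begin{equation}\label{block}
\lambda\big(S_R/(X_1^{1/q},\dots,X_d^{1/q})\big)=rq^{-d}.
\end{equation}

\section{Removing the discriminant}\label{sec:disc}
\subsection{A Teichm\"uller multiple of the discriminant}
A discriminant need not have $p$-power roots in $A_\infty$. We replace it by an element that does. Let $P^+=\cO_F\langle X_2^{1/p^\infty},\dots,X_d^{1/p^\infty}\rangle$ be the $T$-adic completion of $P$. Its elements can be evaluated at points of $\cO_F^{d-1}$. For $\gamma\in P^+$ put
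\[
\omega(\gamma)=\inf\{v(\gamma(b))\mid b\in(T\cO_F)^{d-1}\}.
\]
Clearly $\omega(\gamma^a)=a\,\omega(\gamma)$ for positive $a\in\Z[1/p]$.

\begin{lemma}\label{teich}
Let $g\in A$ with $\ord g\le\delta$, and let $m\ge1$. There is $\gamma\in TP^+$ such that $\omega(\gamma)\le2\delta+1$ and $[\gamma]\in gA_\infty+\fn^mA_\infty$.
\end{lemma}
\begin{proof}
We may assume that $m>\delta$ and that $g\in V[x_2,\dots,x_d]$. The initial form of $g$ is a nonzero homogeneous polynomial in $d$ variables over $k$. Choose $c\in\bar k^{d-1}$ such that it does not vanish at $(1,c)$, and put $b=cT$. Then $v(g(b^\sharp))=\ord g$. In characteristic $p$ we take $\gamma=Tg$.

In characteristic $0$, let $\mathcal X=\Spa(C\langle x^{1/p^\infty}\rangle,\cO_C\langle x^{1/p^\infty}\rangle)$, where $x=(x_2,\dots,x_d)$. By Scholze's approximation lemma (Corollary 6.7 of \cite{Sch12}), there is $h_0\in P^+[1/T]$ such that $h=h_0^\sharp$ satisfies
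\[
|g-h|<\max(|g|,|\pi^m|)
\]
at every point of $\mathcal X$. Hence $\max(|h|,|\pi^m|)=\max(|g|,|\pi^m|)$ everywhere. In particular $h_0\in P^+$ and $v(h_0(b))=\ord g$.

Cover $\mathcal X$ by $\mathcal U_1=\{|\pi^m|\le|g|\}$ and $\mathcal U_2=\{|g|\le|\pi^m|\}$. The functions $h^2/g$, $h^2/\pi^m$ and $h^2/(g\pi^m)$ are sections of $\cO^+$ on $\mathcal U_1$, $\mathcal U_2$ and $\mathcal U_1\cap\mathcal U_2$ respectively. The group $H^1(\mathcal X,\cO^+)$ is killed by the maximal ideal of $\cO_C$ (Theorem 6.3 of \cite{Sch12}). So $\pi h^2/(g\pi^m)=s_1-s_2$ with $s_i\in\cO^+(\mathcal U_i)$. The pairs
\[
y=(\pi h^2/g-\pi^ms_1,\ -\pi^ms_2),\qquad z=(gs_1,\ \pi h^2/\pi^m+gs_2)
\]
agree on the overlap, and so define elements of $\cO_C\langle x^{1/p^\infty}\rangle$. They satisfy $gy+\pi^mz=\pi h^2$. We take $\gamma=Th_0^2$.
\end{proof}

\begin{lemma}\label{small}
Let $R$ be a cover of rank $r$ and let $\gamma\in P^+$. Then $\lambda\big(S_R/(X,\gamma)\big)\le r\,\omega(\gamma)$.
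\end{lemma}
\begin{proof}
Fix $b=(b_2,\dots,b_d)\in(T\cO_F)^{d-1}$ with $w=v(\gamma(b))$ finite. After changing $\gamma$ by a multiple of a high power of $T$, we may assume that $\gamma\in\cO_F[X^{1/q}]$ for all large $q$. Put $Y_i=X_i-b_i\in(X)$ for $2\le i\le d$. Then $S_R/(X,\gamma)$ is a quotient of $S_R/(Y_2,\dots,Y_d,\gamma)$. The latter has a filtration with $q^{d-1}$ factors, each a quotient of
\[
S_R/(Y_2^{1/q},\dots,Y_d^{1/q},\gamma)=S_R/(Y_2^{1/q},\dots,Y_d^{1/q},\gamma(b)).
\]
This ring in turn has a filtration with $\lceil qw\rceil$ factors, each a quotient of
\[
S_R/(T^{1/q},Y_2^{1/q},\dots,Y_d^{1/q})=S_R/(X_1^{1/q},\dots,X_d^{1/q}).
\]
By \eqref{block}, the length in question is at most $r\lceil qw\rceil/q$. Let $q\to\infty$.
\end{proof}

\subsection{Localization}\label{loc}
Fix a nonzero $\gamma\in TP^+$. For $S\in\cP$ and an integer $N\ge1$, let $S\langle N\rangle$ be the $\gamma$-adic completion of the perfect subring
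\[
S\big[(X_1^N/\gamma)^{1/p^\infty},\dots,(X_d^N/\gamma)^{1/p^\infty}\big]\subset S[1/\gamma].
\]
Here $T$ divides $\gamma$ and $\gamma$ divides each $X_i^N$, so the $\gamma$-adic and $(X)$-adic topologies agree. Thus $S\langle N\rangle$ is a $\gamma$-torsion-free object of $\cP$. It is initial among the $\gamma$-torsion-free $S$-algebras in $\cP$ in which $\gamma$ divides every $X_i^N$. In particular there is a natural map $S\langle2N\rangle\to S\langle N\rangle$, and
\begin{equation}\label{twice}
(S\langle2N\rangle)\langle N\rangle=S\langle N\rangle.
\end{equation}

\begin{lemma}\label{nzd}
The element $[\gamma]$ is a nonzerodivisor in $S\langle N\rangle^\xi$.
\end{lemma}
\begin{proof}
Take $q\ge N$. Then $t=[\gamma^{1/q}]$ divides $[T]$ in $W(S\langle N\rangle)$, so $\xi\equiv p$ modulo $t$. Teichm\"uller expansions show that $t$ is a nonzerodivisor in $W(S\langle N\rangle)$ and that $p$ is a nonzerodivisor modulo $t$. If $ty=\xi z$, it follows that $t$ divides $z$, and then $\xi$ divides $y$.
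\end{proof}

The next proposition is modeled on Theorem 4.2 of \cite{Bha18}.

\begin{proposition}\label{riemann}
Let $Q$ be a $W(S)$-module killed by a power of $p$ and by $[X_1]^n,\dots,[X_d]^n$. Put $Q\langle N\rangle=Q\otimes_{W(S)}W(S\langle N\rangle)$. Let $\epsilon\in\Z[1/p]$ with $\epsilon>dn/N$.
\begin{enumerate}[(a)]
\item The kernel of $Q\to Q\langle N\rangle$ is killed by $[\gamma]^\epsilon$.
\item Multiplication by $[\gamma]^\epsilon$ carries the image of $Q\langle2N\rangle\to Q\langle N\rangle$ into the image of $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first present $Q\langle N\rangle$. Let
\[
\cE=W(S)[U_1^{1/p^\infty},\dots,U_d^{1/p^\infty}]\big/\big([\gamma]^cU_i^c-[X_i]^{Nc}\ :\ 1\le i\le d,\ 0<c\in\Z[1/p]\big).
\]
The ring $E=\cE/p$ is perfect. The map $\cE/p^j\to W(E)/p^j$ given by $U_i^c\mapsto[U_i^c]$ is an isomorphism. Indeed, the canonical map $W(E)/p^j\to\cE/p^j$ is surjective, and the composite is the identity of $W(E)/p^j$ because it is so modulo $p$.

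Let $K\subset E$ be the $\gamma$-power torsion. As $E$ is perfect, $K$ is killed by all $\gamma^c$ with $c>0$, and so the kernel of $W(E)\to W(E/K)$ is killed by all $[\gamma]^c$. Since $E[1/\gamma]=S[1/\gamma]$, the ring $S\langle N\rangle$ is the $\gamma$-adic completion of $E/K$. The Witt rings of these two rings agree modulo $(p^j,[\gamma]^n)$, as one sees on the graded pieces for the $p$-adic filtration. Also $[\gamma]^nQ=0$. We conclude that
\begin{equation}\label{pres}
Q\otimes_{W(S)}\cE\longrightarrow Q\langle N\rangle
\end{equation}
is surjective, with kernel killed by all $[\gamma]^c$.

For $a\in\Z[1/p]_{\ge0}^d$, write $|a|=\sum a_i$, and call $a$ \emph{small} if $Na_i<n$ for all $i$. If $a$ is small then $|a|<dn/N$. If $a$ is not small then $[X]^{Na}Q=0$.

To prove (a), choose $\epsilon_0\in\Z[1/p]$ with $dn/N\le\epsilon_0<\epsilon$. Define a $W(S)$-linear map $\rho:\bigoplus_aQ\,U^a\to Q$ by
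\[
\rho(yU^a)=\begin{cases}[\gamma]^{\epsilon_0-|a|}[X]^{Na}y&\text{if $a$ is small,}\\0&\text{otherwise.}\end{cases}
\]
Consider a relation $yU^a([\gamma]^cU_i^c-[X_i]^{Nc})$, and write $U^aU_i^c=U^{a^+}$. If $a^+$ is small, the two terms have the same image under $\rho$. If $a^+$ is not small, the first term maps to $0$, and the second maps to $0$ or to a multiple of $[X]^{Na^+}y=0$. So $\rho$ descends to $Q\otimes\cE$, and $\rho(y\otimes1)=[\gamma]^{\epsilon_0}y$. Suppose that $y\in Q$ maps to $0$ in $Q\langle N\rangle$. Then $[\gamma]^{\epsilon-\epsilon_0}y\otimes1=0$ in $Q\otimes\cE$, and applying $\rho$ gives $[\gamma]^\epsilon y=0$.

For (b), the surjectivity of \eqref{pres} at level $2N$ shows that $Q\langle2N\rangle$ is spanned by the elements $y\otimes[X^{2Na}/\gamma^{|a|}]$. The image of such an element in $Q\langle N\rangle$ is $[X]^{Na}y\otimes[X^{Na}/\gamma^{|a|}]$. This vanishes unless $a$ is small. If $a$ is small, its product with $[\gamma]^\epsilon$ is the image of $[\gamma]^{\epsilon-|a|}[X]^{2Na}y\in Q$.
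\end{proof}

\section{Covers over close local fields}\label{sec:main}
\subsection{Lifting homomorphisms}
\begin{lemma}\label{newton}
Let $R$ be a cover of $A$, let $g=\disc(\theta)\ne0$, and let $n\ge1$. Let $D$ be an $\fn$-adically complete $A$-algebra, and let $t\in gD$ be a nonzerodivisor.
\begin{enumerate}[(a)]
\item For every $A$-algebra map $\phi_0:R\to D/t^3\fn^nD$, there is an $A$-algebra map $\phi:R\to D$ with $\phi\equiv\phi_0$ modulo $t\fn^nD$.
\item Two $A$-algebra maps $R\to D$ that are congruent modulo $t\fn D$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=f_\theta$. Note that $g$ is a nonzerodivisor in $D$, as it divides $t$.

Let $\theta_0\in D$ lift $\phi_0(\theta)$. Then $f(\theta_0)\in t^3\fn^nD$. By \eqref{discfacts}, $f'(\theta_0)$ divides an element of $g+t^3\fn^nD$, and such an element is a unit multiple of $g$. So $f'(\theta_0)$ divides $t$, and $f(\theta_0)\in f'(\theta_0)^2\fn D$. Hensel's lemma gives a root $\theta_1\in D$ of $f$ with
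\[
\theta_1-\theta_0\in\frac{f(\theta_0)}{f'(\theta_0)}D\subset t^2\fn^nD.
\]
By \eqref{discfacts}, $\theta\mapsto\theta_1$ defines an $A$-algebra map $\phi:R\to D[1/g]$. Let $y\in R$, write $gy=h(\theta)$ with $h\in A[Y]$, and let $y_0\in D$ lift $\phi_0(y)$. Then
\[
g\,\phi(y)=h(\theta_1)\equiv h(\theta_0)\equiv gy_0\pmod{t^2\fn^nD}.
\]
Dividing by $g$ gives $\phi(y)-y_0\in t\fn^nD$. This proves (a).

For (b), let $\theta_1,\theta_2$ be the two images of $\theta$. Both are roots of $f$. The element $f'(\theta_1)$ divides $t$, so $\theta_2-\theta_1\in f'(\theta_1)\fn D$. Taylor's formula gives $0=(\theta_2-\theta_1)f'(\theta_1)u$ with $u\in1+\fn D$. Hence $\theta_1=\theta_2$. The two maps then agree on $gR$, and so on $R$.
\end{proof}

\subsection{An isomorphism away from the discriminant}
Let $R$ and $R'$ be $m$-close covers. Let $g\in A$ and $g'\in A'$ be nonzero discriminants of elements of $R$ and $R'$. Let $\gamma\in TP^+$ be a nonzero element such that
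\begin{equation}\label{gamma}
[\gamma]\in gA_\infty+\fn^mA_\infty\qquad\text{and}\qquad[\gamma]\in g'A'_\infty+\fn^mA'_\infty,
\end{equation}
and form the localizations of Section \ref{loc} with this $\gamma$. By \eqref{xi}, for $S\in\cP$ and $n\le m$ we have $S^\xi/\fn^n=S^{\xi'}/\fn^n$.

\begin{proposition}\label{iso}
Let $n,N\ge1$ with $m\ge(d+2)N+n$. There is an isomorphism $\beta:S_{R'}\langle N\rangle\to S_R\langle N\rangle$ in $\cP$ such that the induced isomorphism
\[
S_{R'}\langle N\rangle^{\xi'}/\fn^n\longrightarrow S_R\langle N\rangle^\xi/\fn^n
\]
is linear over $R'/\fn'^nR'=R/\fn^nR$.
\end{proposition}
\begin{proof}
Write $S=S_R\langle N\rangle$ and $S'=S_{R'}\langle N\rangle$. Let $\iota:R\to S^\xi$ and $\iota':R'\to S'^{\xi'}$ be the structure maps.

If $\alpha\in\Z_{\ge0}^d$ has $|\alpha|\ge(d+2)N$, then $\sum_i\lfloor\alpha_i/N\rfloor\ge3$. Since $[\gamma]$ divides each $[X_i]^N$, we get
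\begin{equation}\label{deep}
\fn^m\subset[\gamma]^3\fn^n
\end{equation}
in $W(S)$ and in $W(S')$. This has two consequences. First, by \eqref{xi}, the ideal $\fa_j=(\xi)+[\gamma]^j\fn^n$ equals $(\xi')+[\gamma]^j\fn^n$ for $0\le j\le3$. Second, by \eqref{gamma}, we have $[\gamma]\in(g')+[\gamma]\fn$ in $S^{\xi'}$, so $g'$ divides $[\gamma]$ there. The same holds in $S'^{\xi'}$, and likewise $g$ divides $[\gamma]$ in $S^\xi$ and $S'^\xi$. By Lemma \ref{nzd}, we may apply Lemma \ref{newton} to all four rings with $t=[\gamma]$.

Consider the $A'$-algebra map
\[
R'\longrightarrow R'/\fn'^mR'=R/\fn^mR\overset{\iota}{\longrightarrow}W(S)/\fa_3=S^{\xi'}/[\gamma]^3\fn^n.
\]
By Lemma \ref{newton}(a), it agrees modulo $\fa_1$ with an $A'$-algebra map $R'\to S^{\xi'}$. By \eqref{univ} the latter corresponds to a morphism $S_{R'}\to S$, which extends uniquely to $\beta:S'\to S$. By construction,
\begin{equation}\label{cong}
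W(\beta)\circ\iota'\equiv\iota\pmod{\fa_1},
\end{equation}
where both sides are viewed as maps on $R'/\fn'^mR'=R/\fn^mR$. Exchanging the roles of $R$ and $R'$, we obtain $\beta':S\to S'$ with $W(\beta')\circ\iota\equiv\iota'$ modulo $\fa_1$.

It follows that $W(\beta\beta')\circ\iota$ and $\iota$ are $A$-algebra maps $R\to S^\xi$ that are congruent modulo $[\gamma]\fn^n$. They are equal by Lemma \ref{newton}(b). By \eqref{univ} and the universal property of the localization, $\beta\beta'$ is the identity. Similarly $\beta'\beta$ is the identity. The linearity follows from \eqref{cong}.
\end{proof}

\subsection{The main theorem}
Put $c(d,\delta)=32\,d(d+2)(2\delta+1)$.

\begin{theorem}\label{main}
Let $R$ and $R'$ be $m$-close covers of dimension $d$, of equal or different characteristics. Suppose that both have rank at most $r$ and that $\delta(R),\delta(R')\le\delta$. Let $1\le n\le m$, let $J\subset R$ be an ideal containing $\fn^nR$, and let $J'\subset R'$ be the corresponding ideal. Then
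\[
|\be(J)-\be(J')|\le\frac{c(d,\delta)\,r\,n\,\ell(R/J)}{m}.
\]
In particular $|\be(R)-\be(R')|\le c(d,\delta)\,r/m$.
\end{theorem}
\begin{proof}
Write $\ell=\ell(R/J)=\ell(R'/J')$, $Q=B_R/JB_R$ and $Q'=B_{R'}/J'B_{R'}$. By Proposition \ref{compare} and symmetry, it suffices to bound $\lambda(Q')-\lambda(Q)$ from above. A composition series of $R'/J'$ gives a filtration of $Q'$ with $\ell$ factors, each a quotient of $S_{R'}/(X)$. Hence $\lambda(Q')\le r\ell$, which is enough if $m<4(d+2)n$. So assume $m\ge4(d+2)n$, and put
\[
N=\left\lfloor\frac{m-n}{2(d+2)}\right\rfloor.
\]
Then $N\ge1$ and $N\ge m/(8(d+2))$.\\[4pt]
STEP 1: We identify the localizations. Choose discriminants $g\in A$ and $g'\in A'$ of order at most $\delta$. Let $\gamma_1$ and $\gamma_2$ be the elements that Lemma \ref{teich} attaches to them. Then $\gamma=\gamma_1\gamma_2$ satisfies \eqref{gamma}. Proposition \ref{iso}, applied with $2N$ in place of $N$, gives an isomorphism $S_{R'}\langle2N\rangle\cong S_R\langle2N\rangle$. By \eqref{twice} it induces a compatible isomorphism $S_{R'}\langle N\rangle\cong S_R\langle N\rangle$. Modulo $\fn^n$, the resulting isomorphisms of untilts are linear over $R/\fn^nR$. Dividing by $J$, we get $W(P)$-linear isomorphisms
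\[
Q'\langle2N\rangle\cong Q\langle2N\rangle,\qquad Q'\langle N\rangle\cong Q\langle N\rangle
\]
that commute with the transition maps.\\[4pt]
STEP 2: We compare $Q$ and $Q'$ inside $Q\langle N\rangle=Q'\langle N\rangle$. Let $\overline Q$ and $\overline Q{}'$ be their images, and let $\epsilon\in\Z[1/p]$ with $\epsilon>dn/N$. The module $\overline Q{}'$ lies in the image of $Q'\langle2N\rangle=Q\langle2N\rangle$. So Proposition \ref{riemann}(b), applied to $Q$, gives $[\gamma]^\epsilon\overline Q{}'\subset\overline Q$. By Proposition \ref{riemann}(a), applied to $Q'$, the kernel of $[\gamma]^\epsilon Q'\to[\gamma]^\epsilon\overline Q{}'$ is killed by $[\gamma]^\epsilon$. Hence $[\gamma]^{2\epsilon}Q'$ is a quotient of $[\gamma]^\epsilon\overline Q{}'$, and therefore a subquotient of $Q$. It follows that
\begin{equation}\label{diff}
\lambda(Q')\le\lambda(Q)+\lambda\big(Q'/[\gamma]^{2\epsilon}Q'\big).
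\end{equation}
STEP 3: We estimate the last term. By the filtration of $Q'$ above and Lemma \ref{small},
\begin{align*}
\lambda\big(Q'/[\gamma]^{2\epsilon}Q'\big)&\le\ell\cdot\lambda\big(S_{R'}/(X,\gamma_1^{2\epsilon}\gamma_2^{2\epsilon})\big)\\
&\le\ell\cdot\Big(\lambda\big(S_{R'}/(X,\gamma_1^{2\epsilon})\big)+\lambda\big(S_{R'}/(X,\gamma_2^{2\epsilon})\big)\Big)\le4\epsilon(2\delta+1)r\ell.
\end{align*}
Let $\epsilon$ decrease to $dn/N$, which is at most $8d(d+2)n/m$. Together with \eqref{diff}, this proves the theorem.
\end{proof}

\begin{corollary}\label{sig}
If in addition $R$ and $R'$ are Gorenstein, then $|\bs(R)-\bs(R')|\le c(d,\delta)\,r^2/m$.
\end{corollary}
\begin{proof}
Both covers are free of rank $\ell(R/\fn R)$. Apply Theorem \ref{main} to $J=\fn R:\fm$ with $n=1$, and use Lemma \ref{gor}.
\end{proof}

\begin{example}
For $m\ge2$, the rings $k[[t,x,y]]/(xy)$ and $k[[t,x,y]]/(xy-t^m)$ are $m$-close Gorenstein covers of $k[[t,x+y]]$, with $r=2$ and $\delta\le2$. Their Hilbert--Kunz multiplicities are $2$ and $2-1/m$, and their $F$-signatures are $0$ and $1/m$ (see \cite{WY00, HL02}). So the order $1/m$ in Theorem \ref{main} and Corollary \ref{sig} is optimal.
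\end{example}

\section{Applications}\label{sec:app}
All local rings in this section are complete and Noetherian, with perfect residue field of positive characteristic.

\subsection{Continuity in mixed characteristic}
\begin{theorem}\label{cont}
Let $(R,\fm)$ be a Cohen--Macaulay local domain of mixed characteristic. There are constants $C_0$ and $L_0$ with the following property. If $(R',\fm')$ is a Cohen--Macaulay local domain of the same dimension and $R'/\fm'^L\cong R/\fm^L$ with $L\ge L_0$, then $R'$ has mixed characteristic and
\[
|e_{\perfd}(R)-e_{\perfd}(R')|\le C_0/L.
\]
If $R$ is Gorenstein, then also $|s_{\perfd}(R)-s_{\perfd}(R')|\le C_0/L$.
\end{theorem}
\begin{proof}
Choose parameters $p,x_2,\dots,x_d$. They make $R$ a free cover of $W[[x_2,\dots,x_d]]$. Fix $a$ with $\fm^a\subset\fn R$, and let $L>a$. Identify the two residue fields through the given isomorphism, and let $x_i'\in R'$ correspond to $x_i$. By Nakayama's lemma, $\fm'^a\subset(p,x_2',\dots,x_d')$. So $p,x_2',\dots,x_d'$ is a system of parameters of $R'$, and $R'$ is a free cover of $W[[x_2',\dots,x_d']]$. The two covers are $m$-close for $m=\lfloor L/a\rfloor$. When $m>\delta(R)$, they have the same rank and the same $\delta$ by Lemma \ref{free}. If $R$ is Gorenstein then so is $R'$, because $R'/\fn'R'\cong R/\fn R$. Now apply Theorem \ref{main} and Corollary \ref{sig}.
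\end{proof}

In particular, Theorem \ref{cont} applies to domains obtained from one another by perturbing a regular sequence in a Cohen--Macaulay ring.

\subsection{Ramified base change}
We will use the Cohen--Gabber theorem \cite{GO08}: a reduced equidimensional local ring of characteristic $p$ with residue field $k$ is finite and generically \'etale over a power series ring over $k$.

\begin{theorem}\label{basechange}
Let $V$ have characteristic $0$. Let $V\to R$ be an injective local map to a local domain with residue field $k$, and suppose that $\bar R=R/\pi R$ is reduced. There is a constant $C_0$ with the following property. If $V'/V$ is totally ramified of degree $\nu$ and $R'=R\otimes_VV'$ is a domain, then
\[
|e_{\perfd}(R')-e_{\HK}(\bar R)|\le C_0/\nu.
\]
If $R$ is Gorenstein, then also $|s_{\perfd}(R')-s(\bar R)|\le C_0/\nu$.
\end{theorem}
The extension $V'/V$ may be wildly ramified. The ring $R'$ is automatically a domain if $\bar R$ is one.

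\begin{proof}
The ring $\bar R$ is equidimensional. Choose a generically \'etale Noether normalization $k[[x_2,\dots,x_d]]\subset\bar R$, of rank $r$. Choose $\bar\theta\in\bar R$ whose discriminant is nonzero, of order $\delta$. Lift the $x_i$ and $\bar\theta$ to $R$. Then $R$ is a cover of $A=V[[x_2,\dots,x_d]]$. It becomes free after localizing at the prime $\pi A$. Hence it has rank $r$, and $\disc(\theta)$ reduces to $\disc(\bar\theta)$ modulo $\pi$. It follows that $R'$ is a cover of $A'$ of rank $r$ with $\delta(R')\le\delta$, for every $V'$.

The ring $\bar R[[t]]$ is a cover of $k[[t]][[x_2,\dots,x_d]]$ with the same bounds. We have $V'/\pi'^\nu=V'/\pi\cong k[t]/t^\nu$, and therefore $R'/\pi'^\nu\cong\bar R[t]/t^\nu$. So $R'$ and $\bar R[[t]]$ are $\nu$-close. Adjoining a variable changes neither $e_{\HK}$ nor $s$, and we conclude by Theorem \ref{main} and Corollary \ref{sig}.
\end{proof}

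\begin{corollary}\label{ci}
Let $R$ be a complete intersection local domain of characteristic $p$ and dimension $d\ge1$. There are complete intersection local domains $R_\nu$ of mixed characteristic and dimension $d$, defined for large $\nu$, such that
\[
e_{\perfd}(R_\nu)=e_{\HK}(R)+O(1/\nu),\qquad s_{\perfd}(R_\nu)=s(R)+O(1/\nu).
\]
\end{corollary}
\begin{proof}
Make $R$ a cover of $A=k[[t]][[x_2,\dots,x_d]]$, and write $R=A[[y_1,\dots,y_c]]/(h_1,\dots,h_c)$. Let $V_\nu=W[[t]]/(p-t^\nu)$ and $A_\nu=V_\nu[[x_2,\dots,x_d]]$. Define $R_\nu$ over $A_\nu$ by lifting the coefficients of the $h_i$ from $k$ to $W$. Then $R_\nu/t^\nu=R/t^\nu$. So $R_\nu$ is a complete intersection, is finite and free over $A_\nu$, and is $\nu$-close to $R$. For large $\nu$, Lemma \ref{free} shows that it has the same rank and the same $\delta$ as $R$.

It remains to check that $R_\nu$ is a domain for large $\nu$. Choose $\theta\in R$ with nonzero discriminant, so that $f_\theta$ is irreducible. If $R_\nu$ is not a domain, the characteristic polynomial of the corresponding element of $R_\nu$ is a product of two monic polynomials of positive degree over $A_\nu$. This gives such a factorization of $f_\theta$ modulo $\fn^\nu$. A system of polynomial equations over $A$ that is solvable modulo every power of $\fn$ is solvable in $A$ \cite{PP75}. So this can happen for only finitely many $\nu$.
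\end{proof}

\subsection{Varying the prime}
Let $h\in\Q[y_0,\dots,y_d]$ be squarefree, with $h(0)=0$ and $d\ge1$. For large $p$, let $e_p(h)$ and $s_p(h)$ be the Hilbert--Kunz multiplicity and the $F$-signature of $\F_p[[y_0,\dots,y_d]]/(h)$.

\begin{corollary}\label{limit}
There is a constant $C_0$, and for every large $m$ there is a squarefree $h_m\in\Q[y_0,\dots,y_d]$ vanishing at $0$ and smooth away from $0$, such that
\[
|e_p(h)-e_p(h_m)|\le C_0/m,\qquad|s_p(h)-s_p(h_m)|\le C_0/m
\]
for all large $p$. Consequently, if $\lim_{p\to\infty}e_p$ exists for all isolated hypersurface singularities of dimension $d$ over $\Q$, then it exists for all reduced ones. The same holds for $s_p$.
\end{corollary}
\begin{proof}
After a linear change of variables, $h(y_0,0,\dots,0)$ has finite order $r$. For a suitable integer $b$, Weierstrass division shows that $\Z[1/b][[y_0,\dots,y_d]]/(h)$ is free of rank $r$ over $\Z[1/b][[y_1,\dots,y_d]]$. As $h$ is squarefree, $\disc(y_0)$ has finite order $\delta$, and its reduction modulo $p$ has the same order for large $p$.

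Let $m>\max(1,\delta)$ and put $h_m=h+\sum_ic_iy_i^{rm}$. For general $c_i\in\Q$, Bertini's theorem shows that $h_m=0$ is smooth away from $0$. For large $p$, both $h$ and $h_m$ define free algebras of rank $r$ over $\F_p[[y_1,\dots,y_d]]$ in which $\fm^r$ lies in the ideal generated by $\fn$. So these algebras are $m$-close. By Lemma \ref{free}, Theorem \ref{main} and Corollary \ref{sig}, the inequalities hold with $C_0=c(d,\delta)r^2$, which does not depend on $p$.

If $\lim_pe_p(h_m)$ exists, then $\limsup_pe_p(h)-\liminf_pe_p(h)\le2C_0/m$. Let $m\to\infty$. The argument for $s_p$ is the same.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And18} Y. Andr\'e, \emph{Le lemme d'Abhyankar perfecto\"ide}, Publ. Math. IH\'ES \textbf{127} (2018), 1--70.
\bibitem{BJPRSS} M. Benozzo, V. Jagathese, V. Pandey, P. Ram\'irez-Moreno, K. Schwede and P. Sridhar, \emph{Bounds on the plus-pure thresholds of some hypersurfaces in (ramified) regular rings}, preprint (2025).
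\bibitem{Bha18} B. Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. \textbf{212} (2018), 297--317.
\bibitem{BS22} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.
\bibitem{CFMSSTW} H. Cai, A. Fayolle, L. Ma, K. Schwede, I. Smirnov, K. Tucker and J. Waldron, \emph{Perfectoid pure and signature pairs}, arXiv:2610.22059.
\bibitem{CLMST} H. Cai, S. Lee, L. Ma, K. Schwede and K. Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, Geom. Topol. \textbf{29} (2025); arXiv:2209.04046.
\bibitem{CS24} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024), 51--180.
\bibitem{DY26} G. Dai and X. Yang, \emph{Parameter independence for perfectoid Hilbert--Kunz multiplicity and signature}, arXiv:2612.27797.
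\bibitem{Del84} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.
\bibitem{DS24} A. De Stefani and I. Smirnov, \emph{Stability and deformation of $F$-singularities}, Israel J. Math. \textbf{264} (2024).
\bibitem{Fal02} G. Faltings, \emph{Almost \'etale extensions}, Ast\'erisque \textbf{279} (2002), 185--270.
\bibitem{GO08} O. Gabber and F. Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. \textbf{174} (2008), 47--80.
\bibitem{GR} O. Gabber and L. Ramero, \emph{Foundations for almost ring theory}, arXiv:math/0409584.
\bibitem{HL02} C. Huneke and G. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.
\bibitem{Kun69} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.
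\bibitem{Mon83} P. Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.
\bibitem{PP75} G. Pfister and D. Popescu, \emph{Die strenge Approximationseigenschaft lokaler Ringe}, Invent. Math. \textbf{30} (1975), 145--174.
\bibitem{PS20} T. Polstra and I. Smirnov, \emph{Continuity of Hilbert--Kunz multiplicity and $F$-signature}, Nagoya Math. J. \textbf{239} (2020), 322--345.
\bibitem{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.
\bibitem{Tuc12} K. Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.
\bibitem{WY00} K. Watanabe and K. Yoshida, \emph{Hilbert--Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra \textbf{230} (2000), 295--317.
\end{thebibliography}
\end{document}
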